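\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\scA}{\mathscr{A}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\ot}{\otimes}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\set}[2]{\big\{\, #1 \ \big| \ #2 \,\big\}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ker}{Ker}
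\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cosupp}{cosupp}

\begin{document}
\title{Costratification of noetherian schemes by d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Verdasanis-type costratification for schemes: the derived category of quasi-coherent sheaves on a noetherian separated scheme is costratified. The proof rests on one noetherian induction in the abelian category of quasi-coherent sheaves. It requires no local cohomology, no reduction to the affine case and no prior classification of localizing subcategories. We also include a brief proof of the general criterion for stratification and costratification of modules over tensor-triangulated categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Neeman showed that the subsets of the spectrum of a commutative noetherian ring parametrize both the localizing~\cite{Nee92} and the colocalizing~\cite{Nee11} subcategories of its derived category. The second of these theorems led Benson--Iyengar--Krause to the notion of costratification~\cite{BIK12}. Verasdanis~\cite{Ver22} extended this notion to categories with an action of a tensor-triangulated category, characterized it by two conditions~\cite[Theorem 3.22]{Ver22}, and used the resulting theory to establish costratification for every noetherian separated scheme~\cite[Theorem 6.9]{Ver22}. The purpose of the present paper is to simplify the proof of this last theorem.

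Let $X$ be a noetherian scheme, let $\rmD(X)$ be its derived category and let $k(x)$ be the residue field of $x\in X$, viewed as a quasi-coherent sheaf. The proof in~\cite{Ver22} takes as input the results of Neeman~\cite{Nee92} and Stevenson~\cite{Ste13} on localizing subcategories, and passes to an affine cover by means of smashing localizations. The proof of Barthel--Castellana--Heard--Sanders~\cite[Theorem 19.5]{BCHS23} also starts from stratification. The simplest earlier proof known to us, and the closest to ours, is that of Alonso--Jerem\'ias--Loureiro~\cite{AJL24}. They prove that the sheaves $k(x)$ generate $\rmD(X)$, a fact that goes back to~\cite{Nee92,AJS04}, and derive both classifications from it. We borrow this strategy, in which generation is the only step that is not formal. In~\cite[Section 3]{AJL24} that step uses local cohomology with supports in arbitrary specialization-closed subsets, Zorn's lemma on these subsets, the closure of localizing subcategories under directed colimits of complexes, and a separate analysis of local cohomology at a closed point.

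We replace all of this by Proposition~\ref{prop:devissage}, whose proof is two paragraphs about sheaves. It is an adaptation of Grothendieck's d\'evissage of coherent sheaves~\cite[3.1]{EGA3}. A sheaf is compared with its stalk at a generic point; the kernel and the cokernel of the comparison map are then \emph{resolved} by direct sums of sheaves on smaller subschemes. Apart from direct sums, the only colimit that enters the derived category is a countable telescope. For rings, a similar comparison, of $R/\mathfrak p$ with $k(\mathfrak p)$, appears in the work of Balchin--G\'omez--Stevenson~\cite[Theorem 2.1]{BGS26}. Their argument covers all commutative rings with Gabriel dimension, and uses the Gabriel filtration, the description of its simple objects and closure under filtered colimits.

Section~\ref{sec:prelim} contains the definitions and the standard facts that we use. No result of~\cite{Ver22} and no classification of localizing or colocalizing subcategories is among them.

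In Section~\ref{sec:costrat}, we prove the general criterion~\cite[Theorem 3.22]{Ver22}; see Theorem~\ref{thm:criterion}. One short argument, which needs no cogenerator, handles stratification and costratification together. The gain here is only one of economy: the mechanism is that of~\cite{BIK11,BHS23,Ver22}.

Section~\ref{sec:derived}, which is independent of Section~\ref{sec:costrat}, treats schemes. We classify the colocalizing left hom-ideals of $\rmD(X)$ by means of the residue fields in Theorem~\ref{thm:residue}, and obtain the formulation of~\cite{Ver22}, by means of the Balmer--Favi cosupport, in Theorem~\ref{thm:main}. As in~\cite{BCHS23,AJL24}, the scheme need not be separated.

\section{Preliminaries}\label{sec:prelim}

\subsection{Actions and submodules}
Subcategories are full and closed under isomorphisms. A triangulated subcategory is \emph{localizing} if it is closed under coproducts and \emph{colocalizing} if it is closed under products. Either condition implies closure under summands, by the Eilenberg swindle. We use Brown representability in the following form: a coproduct-preserving triangulated functor whose source is compactly generated has a right adjoint~\cite[Theorem 4.1]{Nee96}.

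Consider an action $\ast$, as in~\cite{Ste13}, of a rigidly-compactly generated tensor-triangulated category $\scT$ on a compactly generated triangulated category $\scK$. For $E\in\scT$, write $[E,-]_\ast$ for the right adjoint of $E\ast-$. Fix a family $\Gamma=(\Gamma_s)_{s\in S}$ of objects of $\scT$, indexed by a set. We give the word \emph{submodule} and the symbol $F_s$ two readings:
\begin{enumerate}
\item[(L)] a submodule is a localizing subcategory of $\scK$ preserved by all the functors $E\ast-$, and $F_s=\Gamma_s\ast-$;
\item[(C)] a submodule is a colocalizing subcategory of $\scK$ preserved by all the functors $[E,-]_\ast$, and $F_s=[\Gamma_s,-]_\ast$.
\end{enumerate}
When $\scT$ acts on itself by its tensor product, these are the \emph{localizing tensor-ideals} and the \emph{colocalizing left hom-ideals}, respectively. In either reading, for $\scA\subseteq\scK$ and $W\subseteq S$, let $\gen{\scA}$ be the smallest submodule containing $\scA$ and put
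\[
\sigma(\scA)=\set{s\in S}{F_sA\neq0\text{ for some }A\in\scA},\quad
\tau(W)=\set{A\in\scK}{\sigma(A)\subseteq W}.
\]
The functor $F_s$ is triangulated, preserves coproducts (resp.\ products) and, by the symmetry of $\ot$, commutes up to isomorphism with every $E\ast-$ (resp.\ $[E,-]_\ast$). So the preimage of a submodule under $F_s$ is a submodule. In particular, $\tau(W)=\bigcap_{s\notin W}\Ker F_s$ is a submodule, and $\sigma(\gen{\scA})=\sigma(\scA)$. The set $\sigma(\scK)$ is the same in both readings, because a functor vanishes exactly when its right adjoint does.

\begin{defn}[{\cite{Ver22}}]\label{defn:costrat}
We call $\scK$ \emph{stratified} (resp.\ \emph{costratified}) by $\Gamma$ if, in reading~(L) (resp.\ (C)), the maps $\sigma$ and $\tau$ are inverse bijections between the submodules of $\scK$ and the subsets of $\sigma(\scK)$.
\end{defn}

\subsection{Derived categories}
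From now on $X$ is a noetherian scheme. Its closed subschemes satisfy the descending chain condition, and every quasi-coherent sheaf on it is the sum of its coherent subsheaves~\cite[9.4.9]{EGA1}.

We write $\rmD(X)$ for the derived category of complexes of $\mcO_X$-modules with quasi-coherent cohomology. If $X$ is separated, the canonical functor from the derived category of quasi-coherent sheaves to $\rmD(X)$ is an equivalence~\cite[Corollary 5.5]{BN93}, so this is the category studied in~\cite{Ver22}. With the derived tensor product $\ot$, it is rigidly-compactly generated by the perfect complexes~\cite[Theorem 3.1.1]{BV03}, and its coproducts are termwise direct sums. Its internal hom $[-,-]$ is the derived sheaf hom followed by the right adjoint of the inclusion of $\rmD(X)$ into the derived category of all $\mcO_X$-modules. Thus $[-,A]$ is triangulated, and it turns coproducts into products.

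\subsection{Balmer--Favi idempotents}\label{subsec:bf}
This subsection is needed only for the change of language in Lemma~\ref{lem:idempotents} and Theorem~\ref{thm:main}. The Balmer spectrum of the perfect complexes is identified with $X$, the support of $P$ becoming $\supp P=\set{x\in X}{P_x\neq0}$; see~\cite[Corollary 5.6]{Bal05}. The Thomason subsets are the unions of closed subsets, and each closed subset is the support of a perfect complex~\cite[Lemma 3.4]{Tho97}. For a Thomason subset $V$, let $\scT_V$ be the localizing subcategory generated by the perfect complexes with support in $V$. By~\cite{BF11}, there is a triangle
\begin{equation}\label{eq:triangle}
e_V\to\mcO_X\to f_V\to\Sigma e_V\qquad\text{with}\quad e_V\in\scT_V\quad\text{and}\quad f_V\ot\scT_V=0.
\end{equation}
The \emph{Balmer--Favi idempotent} of $x\in X$ is $g_x=e_V\ot f_W$, where $V$ and $W$ are Thomason subsets such that $V\setminus W=\{x\}$.

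\section{Stratification--costratification}\label{sec:costrat}

In this section the family $\Gamma$ is \emph{good}, which means that $\Gamma_s\ot\Gamma_s\cong\Gamma_s\neq0$ for all $s$ and $\Gamma_r\ot\Gamma_s=0$ for $r\neq s$. In either reading, it follows that
\begin{equation}\label{eq:good}
\sigma(F_sA)=\sigma(A)\cap\{s\}\qquad\text{for all }A\in\scK,\ s\in S.
\end{equation}
Hence the submodule $\scM_s=\gen{F_s\scK}$ satisfies $\sigma(\scM_s)=\sigma(\scK)\cap\{s\}$.

\begin{defn}
Consider the following two conditions.
\begin{enumerate}[\rm(i)]
\item $\gen{A}=\gen{F_sA\mid s\in S}$ for every $A\in\scK$.
\item For every $s\in S$, a submodule contained in $\scM_s$ is either $0$ or $\scM_s$.
\end{enumerate}
In reading~(L), they are the \emph{local-to-global principle} and \emph{minimality}. In reading~(C), they are the \emph{colocal-to-global principle} and \emph{cominimality}.
\end{defn}

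\begin{rem}
The definitions of~\cite{Ver22} are phrased in terms of an object $I_\scK$ that lies in no proper colocalizing subcategory of $\scK$. They agree with ours. Indeed, in reading~(C) we have $\sigma(\scK)=\sigma(\gen{I_\scK})=\sigma(I_\scK)$, and $\scM_s=\gen{F_sI_\scK}$ since the preimage of $\gen{F_sI_\scK}$ under $F_s$ is a submodule containing $I_\scK$.
\end{rem}

\begin{thm}[{\cite[Theorem 3.22]{Ver22}}]\label{thm:criterion}
The module $\scK$ is stratified (resp.\ costratified) by a good family $\Gamma$ if and only if {\rm(i)} and {\rm(ii)} hold in reading~{\rm(L)} (resp.\ {\rm(C)}).
\end{thm}

\begin{proof}
If $W\subseteq\sigma(\scK)$, then $\tau(W)$ contains $\scM_s$ for each $s\in W$, so $\sigma\tau(W)=W$. We must therefore show that $\sigma$ is injective on submodules exactly when (i) and (ii) hold.

By~\eqref{eq:good}, $\sigma$ takes the same value on the two sides of (i), and its value on a submodule contained in $\scM_s$ is $\sigma(0)$ or $\sigma(\scM_s)$. So injectivity implies (i) and (ii). Conversely, by (i), any submodule $\scC$ is generated by the submodules $\gen{F_s\scC}\subseteq\scM_s$ with $s\in\sigma(\scC)$. These are non-zero, so (ii) gives $\scC=\gen{\scM_s\mid s\in\sigma(\scC)}$, which depends only on $\sigma(\scC)$.
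\end{proof}

\section{Derived categories of noetherian schemes}\label{sec:derived}

For $x\in X$, let $\kappa(x)$ be the residue field, let $j_x\colon\Spec\kappa(x)\to X$ be the canonical morphism and set $k(x)=j_{x*}\kappa(x)$. Any morphism out of a one-point scheme is affine, so its direct image functor on quasi-coherent sheaves is exact and preserves direct sums. Quasi-coherent sheaves on a closed subscheme of $X$ will be regarded as sheaves on $X$.

\subsection{D\'evissage}
We begin with the usual telescope argument; see~\cite{BN93}.

\begin{lem}\label{lem:resolution}
Let $\cdots\to E_1\to E_0\to N\to0$ be an exact sequence of quasi-coherent sheaves. A localizing subcategory $\scL\subseteq\rmD(X)$ that contains every $E_n$ contains $N$.
\end{lem}

\begin{proof}
The bounded subcomplexes $B_n=(E_n\to\cdots\to E_0)$ of $E_\bullet$ lie in $\scL$. The exact sequence of complexes
\[
0\longrightarrow\bigoplus_nB_n\xrightarrow{\ 1-\mathrm{shift}\ }\bigoplus_nB_n\longrightarrow E_\bullet\longrightarrow0
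\]
shows that $N\cong E_\bullet$ does too.
\end{proof}

\begin{prop}\label{prop:devissage}
A localizing subcategory $\scL\subseteq\rmD(X)$ that contains $k(x)$ for every $x\in X$ contains every quasi-coherent sheaf, and in particular $\mcO_X$.
\end{prop}

\begin{proof}
We show, by noetherian induction on the closed subscheme $Z\subseteq X$, that all quasi-coherent $\mcO_Z$-modules lie in $\scL$. We may assume that $Z\neq\varnothing$. Let $x$ be the generic point of an irreducible component of $Z$.

First let $N$ be a quasi-coherent $\mcO_Z$-module with $N_x=0$. Each coherent submodule of $N$ vanishes near $x$, so it has non-zero annihilator in $\mcO_Z$ and lies in $\scL$ by induction. The direct sum $E_0$ of these submodules thus lies in $\scL$, and it surjects onto $N$. Since $(E_0)_x=0$, the kernel of $E_0\to N$ is again a quasi-coherent $\mcO_Z$-module with zero stalk at $x$. Repeating the construction, we obtain a resolution of $N$ by sheaves in $\scL$. Hence $N\in\scL$ by Lemma~\ref{lem:resolution}.

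Now let $M$ be any quasi-coherent $\mcO_Z$-module and let $i\colon\Spec\mcO_{Z,x}\to Z$ be the canonical morphism. The unit $M\to i_*M_x$ is an isomorphism at $x$, so its kernel and cokernel lie in $\scL$ by the previous paragraph. The local ring $\mcO_{Z,x}$ is artinian, so the powers of its maximal ideal give a finite filtration of $M_x$ whose quotients are $\kappa(x)$-vector spaces. Therefore $i_*M_x$ has a finite filtration whose quotients are direct sums of copies of $k(x)$. It follows that $i_*M_x\in\scL$, and so $M\in\scL$.
\end{proof}

\subsection{Residue fields}
Call an object of $\rmD(X)$ \emph{$x$-free} if it is a coproduct of shifts of $k(x)$. As complexes of vector spaces split, the $x$-free objects form the essential image of $j_{x*}\colon\rmD(\kappa(x))\to\rmD(X)$. For $A\in\rmD(X)$, put
\[
\cosupp A=\set{x\in X}{[k(x),A]\neq0}.
\]
This is $\sigma(A)$ in reading~(C) for the family $(k(x))_{x\in X}$. The next lemma collects familiar properties of residue fields; compare~\cite[Section 6]{Ver22} and~\cite{AJL24}.

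\begin{lem}\label{lem:fields}
Let $x\in X$ and $A\in\rmD(X)$.
\begin{enumerate}[\rm(a)]
\item The objects $k(x)\ot A$, $[k(x),A]$ and $[A,k(x)]$ are $x$-free.
\item If $A$ is $x$-free and non-zero, then a colocalizing subcategory contains $A$ if and only if it contains $k(x)$.
\item We have $k(y)\ot k(x)=0$ for $y\neq x$, and $\cosupp k(x)=\{x\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $j=j_x$ and $\kappa=\kappa(x)$. The functor $j_*$ has a left adjoint, the derived inverse image $j^*$, so it preserves products. It preserves coproducts, so it has a right adjoint $j^\times$.

(a) The projection formula~\cite[Proposition 3.9.4]{Lip09} is a natural isomorphism $k(x)\ot-\cong j_*j^*$. Passing to right adjoints gives $[k(x),-]\cong j_*j^\times$. Passing to right adjoints in $j^*(A\ot-)\cong j^*A\ot j^*(-)$ gives $[A,k(x)]\cong j_*\RHom_\kappa(j^*A,\kappa)$.

(b) Some shift of $k(x)$ is a summand of $A$. On the other hand, every object of $\rmD(\kappa)$ is a summand of a product of shifts of $\kappa$. Applying $j_*$, we see that $A$ is a summand of a product of shifts of $k(x)$.

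(c) The support of the total cohomology of a non-zero $x$-free object is $\overline{\{x\}}$, which determines $x$. By (a), the objects $k(y)\ot k(x)$ and $[k(y),k(x)]$ are both $x$-free and $y$-free, so they vanish if $y\neq x$. Finally, $[k(x),k(x)]\neq0$ because $\Hom(\mcO_X,[k(x),k(x)])\cong\Hom(k(x),k(x))\neq0$.
\end{proof}

\begin{thm}\label{thm:residue}
The category $\rmD(X)$ is costratified by $(k(x))_{x\in X}$. Explicitly,
\[
\sigma(\scC)=\bigcup_{A\in\scC}\cosupp A\qquad\text{and}\qquad\tau(W)=\set{A\in\rmD(X)}{\cosupp A\subseteq W}
\]
are inverse bijections between the colocalizing left hom-ideals of $\rmD(X)$ and the subsets of $X$.
\end{thm}

\begin{proof}
Since $\cosupp k(x)=\{x\}$, we have $\sigma\tau(W)=W$ for all $W\subseteq X$. It remains to see that $\tau$ is surjective. Given a colocalizing left hom-ideal $\scC$, we put $W=\set{x\in X}{k(x)\in\scC}$ and show that $\scC=\tau(W)$. By Lemma~\ref{lem:fields}(a) and (b),
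\[
A\in\tau(W)\quad\Longleftrightarrow\quad[k(x),A]\in\scC\ \text{ for all }x\in X.
\]
The condition on the right holds for $A\in\scC$, as $\scC$ is a left hom-ideal. Conversely, if it holds, then the localizing subcategory $\set{E\in\rmD(X)}{[E,A]\in\scC}$ contains every $k(x)$. By Proposition~\ref{prop:devissage} it contains $\mcO_X$, so $A\cong[\mcO_X,A]\in\scC$.
\end{proof}

\subsection{Balmer--Favi cosupport}
We finish by checking that the idempotents $g_x$ define the same cosupport as the residue fields.

\begin{lem}\label{lem:idempotents}
Let $x,y\in X$. Then $g_x\ot k(y)$ is isomorphic to $k(x)$ if $y=x$, and is zero otherwise.
\end{lem}

\begin{proof}
By Nakayama's lemma, a perfect complex $P$ satisfies $P\ot k(y)\neq0$ exactly when $y\in\supp P$. Let $V$ be a Thomason subset. If $y\notin V$, then $-\ot k(y)$ kills the generators of $\scT_V$. So $e_V\ot k(y)=0$ and, by~\eqref{eq:triangle}, $f_V\ot k(y)\cong k(y)$. If $y\in V$, choose a perfect complex $P$ with $y\in\supp P\subseteq V$. Then $f_V\ot P=0$, and a shift of $k(y)$ is a summand of the non-zero $y$-free object $P\ot k(y)$. So $f_V\ot k(y)=0$ and $e_V\ot k(y)\cong k(y)$. Consequently, for Thomason subsets $V$ and $W$, the object $e_V\ot f_W\ot k(y)$ is isomorphic to $k(y)$ if $y\in V\setminus W$, and is zero otherwise.
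\end{proof}

\begin{thm}[{\cite[Theorem 6.9]{Ver22} for separated $X$}]\label{thm:main}
For every noetherian scheme $X$, the category $\rmD(X)$ is costratified by the Balmer--Favi idempotents $(g_x)_{x\in X}$.
\end{thm}

\begin{proof}
Let $A\in\rmD(X)$. Lemma~\ref{lem:idempotents} and the isomorphism $[k(y),[g_x,A]]\cong[g_x\ot k(y),A]$ give
\[
\cosupp{[g_x,A]}=\{x\}\cap\cosupp A.
\]
By Theorem~\ref{thm:residue}, only the zero object has empty cosupport. Hence $[g_x,A]\neq0$ if and only if $x\in\cosupp A$. The families $(g_x)$ and $(k(x))$ therefore define the same maps $\sigma$ and $\tau$, which are inverse bijections by Theorem~\ref{thm:residue}.
\end{proof}

\end{document}
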